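\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinearly stable soliton gyroscopes with arbitrary topological
charge in media with spatially growing repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isotropic medium with an anti-Gaussian profile of the
repulsive cubic nonlinearity supports stable three-dimensional vortex tori
with every topological charge $S$. The stability is nonlinear and holds for
all times. It covers an interval of chemical potentials, $0<\mu\le c_0S$,
which widens as the charge grows. In this interval the torus is the only
state of least energy with the given norm and angular momentum. For large
$S$, any slope below $1/4$ may be used, while the minimum property fails
for slopes just above $1/\sqrt{8}$. Switching the nonlinearity off in a
large enough central ball makes the tori stable at all norms, for all
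charges up to any prescribed value. After a weak torque, the field stays
forever close to a torus whose axle points along the total angular momentum.
\end{abstract}

\maketitle

Self-trapped vortices in three dimensions (3D) are among the most fragile
states in nonlinear optics and in Bose-Einstein condensates (BECs)
\cite{reviews}. They are threatened by collapse and by azimuthal splitting,
and the latter usually becomes harder to suppress as the topological charge
$S$ increases.

Several stabilization schemes have been explored numerically. Competing
nonlinearities support 3D vortex tori with $S=1$ \cite{CQ} and, in quantum
droplets, with $S=2$ \cite{droplets}. Long-range interactions extend the
range to $S=6$, with stability domains that shrink as $S$ grows
\cite{Rydberg,gravity}. An external toroidal potential, which fixes the
direction of the axle, allows at least $S=12$ \cite{toroidal}. Spectrally
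stable vortices with high charges are also known in 2D cubic-quintic media
\cite{Pego}.

Another scheme uses only a repulsive nonlinearity whose strength grows with
the distance $r$ from the center. In 2D, stability windows were found in it
for all the charges tested \cite{Borovkova}. Driben, Kartashov, Malomed,
Meier, and Torner \cite{Driben} constructed 3D vortex tori in this model. In
their simulations the family with $S=1$ was stable throughout, whereas
those with $S=2$ and $3$ had alternating stable and unstable segments. They
also found that the tori precess like gyroscopes. Hybrid and twisted tori
were reported later \cite{later}.

Analytical results on energy-minimizing multiple vortices concern BECs in
external traps. A steeper-than-harmonic trap favors such vortices at weak
coupling, because its linear levels are convex in the angular momentum
\cite{Lundh}. Giant vortices in rapidly rotating 2D traps have been treated
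rigorously \cite{giant}. For superquadratic traps, the set of minimizers
with given norm and angular momentum is known to be stable, although their
uniqueness, and hence the stability of an individual state, was left open
\cite{Nenciu}.

To our knowledge, no stability proof exists for the tori of
Ref.~\cite{Driben}, even with $S=1$, and stable self-trapped 3D vortices
with unbounded $S$ have not been established. In this Letter we prove
nonlinear stability for every $S$ in the model of Ref.~\cite{Driben}, on
intervals that grow linearly with $S$. The mechanism is that the tail of the
soliton builds a steep wall around it, which produces the convexity of
Ref.~\cite{Lundh} without a trap. The medium remains isotropic, so the axle
is free to turn, and we also obtain an all-time bound on the response to a
torque.

The scaled wave function obeys the Gross-Pitaevskii equation
\begin{equation}
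i\partial_t q=-\tfrac12\nabla^2q+\sigma(r)|q|^2q,\qquad
\sigma=e^{r^2/2}.  \label{GP}
\end{equation}
Its invariants are $H=\frac12\int(|\nabla q|^2+\sigma|q|^4)$, $N=\int|q|^2$,
and $\mathbf M=-i\int q^*(\mathbf r\times\nabla)q$. Integrals, scalar
products $(\cdot,\cdot)$, and norms $\|\cdot\|$ refer to $L^2(\mathbb R^3)$.
The energy space $X$ has the norm $\|q\|_{H^1}+\|\sigma^{1/4}q\|_{L^4}$. By
a solution we mean any weak solution in $X$ that conserves $N$ and
$\mathbf M$ and has $H(t)\le H(0)$. Such solutions are shown below to exist
globally for all data in $X$. Their uniqueness is not needed.

In cylindrical coordinates $(\rho,z,\theta)$, a vortex torus is
$q=e^{-i\mu t}Q$, where $Q=u(\rho,z)e^{iS\theta}\in X$, $S\ge1$, and $u>0$
off the axis. The profile satisfies
\begin{equation}
h_Su=\mu u,\qquad h_m=-\tfrac12\nabla^2+\frac{m^2}{2\rho^2}+V,
\label{stat}
\end{equation}
where $V=\sigma u^2$ and $h_m$ acts on functions of $(\rho,z)$. Exactly one
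torus exists for each $S$ and $\mu>0$, as shown below. We call it
\textit{minimal} if, up to a constant phase, it is the only global minimizer
of $H$ with its values of $N$ and $\mathbf M$. We call it \textit{stable} if
all solutions that start sufficiently close to $Q$ in $X$ remain, for all
$t$, within any prescribed distance of the set of rotated and phase-shifted
copies of $Q$. No symmetry is imposed on the perturbations. The results are
as follows.

(A) \textit{There is $c_0>0$ such that the torus is minimal and stable for
all $S\ge1$ and $0<\mu\le c_0S$. For each $\kappa<1/4$, the same is true for
all $0<\mu\le\kappa S$, once $S$ is large enough.}

(B) \textit{If $1/\sqrt8<\kappa\le2/5$ and $S$ is large enough, the torus
with $\mu=\kappa S$ is not even a local minimizer of $H$ at fixed $N$ and
$\mathbf M$.}

(C) \textit{Given $S_{\max}$, set $\sigma=0$ at $r<R_0$, keeping
$\sigma=e^{r^2/2}$ at $r\ge R_0$. If $R_0$ is large enough, a minimal and
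stable torus exists for every $1\le S\le S_{\max}$ and every norm
$0<N<\infty$.}

We first reduce stability to a property of the linear operators $h_m$,
combining an energy splitting familiar from the theory of rotating
condensates \cite{splitting} with the compactness argument of
Ref.~\cite{CL}. Let $F=H-\mu N-\Omega(M_z-SN)$ and
$q=\sum_mq_m(\rho,z)e^{im\theta}$. Completing the square in the quartic term
and using Eq.~(\ref{stat}) gives the exact identity
\begin{align}
F[q]-F[Q]={}&\sum_k\bigl(q_{S+k},(h_{S+k}-\mu-\Omega k)q_{S+k}\bigr)
\nonumber\\
&+\tfrac12\int\sigma\bigl(|q|^2-u^2\bigr)^2.  \label{split}
\end{align}
Suppose that, for some $\Omega$ and some $g>0$,
\begin{equation}
\begin{aligned}
h_{S+k}-\mu-\Omega k&\ge g&&\text{for all integers }k\ne0,\\
h_S-\mu&\ge g&&\text{orthogonally to }u.
\end{aligned}
\label{crit}
\end{equation}
Then the right-hand side of Eq.~(\ref{split}) is nonnegative and vanishes
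only for $q=e^{i\varphi}Q$. Thus the torus is minimal.

To deduce stability, we use the tail estimate
\[
\Bigl(\int_{r>L}(1+r^2)|q|^2\Bigr)^2\le
\int\sigma|q|^4\int_{r>L}\frac{(1+r^2)^2}{\sigma}.
\]
Together with Rellich's theorem, it shows that weak convergence of $q$ in
$X$ implies strong convergence of $(1+r)q$ in $L^2$. Hence $N$ and
$\mathbf M$ are weakly continuous. Take solutions with $q^{(n)}(0)\to Q$ and
arbitrary times $t_n$. Rotate $q^{(n)}(t_n)$ so that its momentum points
along $z$, and call the result $p_n$. The conservation laws make $p_n$
bounded in $X$ and give $\limsup F[p_n]\le F[Q]$. By lower semicontinuity,
any weak limit of $p_n$ minimizes $F$, so it equals $e^{i\varphi}Q$. Along
the corresponding subsequence $H$ converges, and so does each of its two
lower semicontinuous terms. The convergence is therefore strong in $X$, which
proves stability.

The same compactness yields global solutions. Project Eq.~(\ref{GP}) onto
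increasing finite-dimensional subspaces with dense union in $X$, spanned by
radial functions times complete multiplets of spherical harmonics. The
projected flows conserve $H$, $N$, and $\mathbf M$. They are bounded in $X$,
and each of their components is equicontinuous in $t$. For initial data
converging in $X$, a subsequence therefore converges weakly in $X$ and
strongly in $L^2$ at every $t$. Then $\sigma^{3/4}|q|^2q$ converges weakly in
$L^{4/3}$, and the limit is a solution in the above sense.

Verifying condition (\ref{crit}) requires information on $V$, which we
obtain by comparison (cf.\ Ref.~\cite{BO}). A subsolution or supersolution
satisfies Eq.~(\ref{stat}) with ``$=$'' replaced by ``$\le$'' or ``$\ge$''.
If $h_S$ is built from a positive supersolution $u_+$, integration by parts
gives
\begin{equation}
\bigl(fu_+,(h_S-\mu)fu_+\bigr)\ge\tfrac12\int u_+^2|\nabla f|^2,
\label{gs}
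\end{equation}
with equality for a solution. Functions supported off the axis are dense for
$S\ge1$, so $h_S\ge\mu$. A finite-energy subsolution $u_-\ge0$ obeys
$(h_S-\mu)(u_--u_+)\le\sigma(u_+^2-u_-^2)u_-$. Multiplying by
$\max(u_--u_+,0)$ and integrating shows that $u_-\le u_+$. In particular,
the torus is unique.

For existence, take the nested discs $D_n$ in the $(\rho,z)$ half-plane,
with centers $(n,0)$ and radii $n-1/n$. They exhaust the half-plane, and the
lowest Dirichlet eigenvalue of the linear part of $h_S$ on them tends to
zero. For large $n$, minimizing $H-\mu N$ thus gives a positive Dirichlet
solution $u_n$ on $D_n$, which increases with $n$ by comparison. The identity
\begin{equation}
e^{r^2/4}\nabla^2\bigl(e^{-r^2/4}v\bigr)
=\nabla^2v-r\partial_rv+\bigl(\tfrac14r^2-\tfrac32\bigr)v
\label{gauge}
\end{equation}
shows that $e^{-r^2/4}v$ with $v^2=\mu+1/4+r^2/8$ is a supersolution, since
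$\partial_rv\ge0$ and $\nabla^2v\le3/(8v)\le3v/2$. It bounds $u_n$, and hence
also their energies, because $H\le\mu N$ for stationary solutions. Therefore
$u_n$ converges to a torus $u$, with
\begin{equation}
V\le\mu+1/4+r^2/8.  \label{upper}
\end{equation}
The axis is removable for $H^1$ solutions. By elliptic regularity, $Q$ is
smooth and decays as a Gaussian together with its derivatives, and
$u=O(\rho^S)$.

Two properties of the profile will be needed. The first is that \textit{$V$
does not decrease with $|z|$}. Indeed, $u$ is even in $z$ by uniqueness, and
$\partial_zV=2Vp/u$, where $p=\partial_zu+zu/2$ vanishes at $z=0$.
Differentiation of Eq.~(\ref{stat}) gives $(h_S-\mu+2V+1/2)p=zu/4$.
Multiplying by $\min(p,0)$, integrating over $z>0$, and using $h_S\ge\mu$, we
find $p\ge0$ at $z>0$.

The second property is that \textit{$\rho u^2$ is log-concave in $(\rho,z)$}.
This follows by Korevaar's method \cite{Korevaar}. Put $\phi=\rho^{1/2}u_n$
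and $w=-\ln\phi$. Then $w_{\rho\rho}+w_{zz}=|\nabla w|^2-2G$, where
\[
G=\frac{S^2-1/4}{2\rho^2}+\exp\bigl(\tfrac12r^2-\ln\rho-2w\bigr)-\mu.
\]
Near $\partial D_n$, $w$ tends to $+\infty$ and has a positive Hessian,
$\nabla\phi\otimes\nabla\phi/\phi^2-\nabla\nabla\phi/\phi$. This is because
$\nabla\phi\ne0$ on the boundary by Hopf's lemma, and the curvature of the
circle makes the tangential component of $\nabla\nabla\phi$ negative there.
Consequently, if $w$ were not convex, the function
$w((P+P')/2)-[w(P)+w(P')]/2$ would attain a positive maximum at interior
points $P,P'$. There, $\nabla w$ is the same at $P$, $P'$, and the midpoint.
The second variation under a common translation of the points then requires
$G((P+P')/2)\ge[G(P)+G(P')]/2$. But $\rho^{-2}$ and $r^2/2-\ln\rho$ are
convex, so the positivity of the maximum gives the opposite strict
inequality. Hence $w$ is convex, and the property passes to the limit
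$n\to\infty$.

We can now locate the self-induced wall. Let $j_\nu$ be the first positive
zero of the Bessel function $J_\nu$. It obeys $j_\nu>\nu$ and
$j_\nu=\nu+\mathrm{const}\cdot\nu^{1/3}+O(\nu^{-1/3})$ \cite{DLMF}. Define
\begin{equation}
j=j_{S+1/2},\qquad R=j/\sqrt{2\mu},\qquad\tau=S^{2/3}/R^2,
\end{equation}
so that $\mu$ is the lowest charge-$S$ level of a hard-wall ball of radius
$R$. Fix $0<\varepsilon\le1/50$ and put $s_1=1+\varepsilon S^{-2/3}$. We
claim that, if $\tau$ is below a threshold depending only on $\varepsilon$,
\begin{align}
V&\ge\tfrac18(1-2\varepsilon)r^2(\rho/r)^{2S}&&\text{at }r\ge s_1R,
\label{wall1}\\
V&\ge\tfrac18(1-2\varepsilon)\rho^2&&\text{at }\rho\ge s_1R.  \label{wall2}
\end{align}
The second bound follows from the first, taken at $z=0$, by the monotonicity
in $|z|$.

To prove Eq.~(\ref{wall1}), note that $f(r)(\rho/r)^S$ is a subsolution
whenever $f\ge0$ and
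\begin{equation}
\nabla^2f\ge\bigl[S(S+1)r^{-2}-2\mu+2v^2\bigr]f,\quad v=e^{r^2/4}f.
\label{sub}
\end{equation}
Let $R'=R(1+\varepsilon S^{-2/3}/2)$, $d=\mu(1-R^2/R'^2)$, and
$f_0=r^{-1/2}J_{S+1/2}(jr/R')$. Let $r_1$ maximize $e^{r^2/4}f_0$ on
$[0,R']$. It cannot lie to the left of the maximum of $f_0$, where the Bessel
equation forces $S(S+1)/r^2\le j^2/R'^2$. Thus $S(S+1)/r_1^2\le2\mu$, and
$r_1$ is comparable to $R$, uniformly in $S$. At $r\le r_1$, take $f$
proportional to $f_0$, with $v^2(r_1)=d$. Then $v^2\le d$, which gives
Eq.~(\ref{sub}) in this region. At $r>r_1$, extend $v$ continuously by
\[
v=br\Theta,\qquad\Theta'=\gamma r\Theta(1-\Theta),
\]
where $b^2=(1-\varepsilon)/8$ and $\gamma=\varepsilon/8$. The initial value
$\Theta(r_1)=\sqrt d/(br_1)$ is comparable to $\sqrt\varepsilon\,\tau$, so
$0<\Theta<1$ for small $\tau$. At $r_1$, $v'$ jumps from zero to a positive
value, which is the sign allowed by Eq.~(\ref{sub}). Beyond $r_1$ we have
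$v'/v=1/r+\gamma r(1-\Theta)$ and
$v''/v\ge(v'/v)'\ge-1/r^2-\gamma^2r^2/4$. Equation (\ref{gauge}) then gives
\[
\nabla^2f/f\ge\bigl(\tfrac14-\gamma-\tfrac14\gamma^2\bigr)r^2-\tfrac52
\ge2b^2r^2\ge2v^2,
\]
provided that $r_1^2\ge23/\varepsilon$, which holds for small $\tau$. So
Eq.~(\ref{sub}) is satisfied everywhere, and comparison yields
$V\ge v^2(\rho/r)^{2S}$. Finally, $r\ge s_1R$ implies
$r^2-r_1^2\ge\varepsilon/\tau$, and hence
\[
1/\Theta-1\le e^{-\varepsilon^2/(16\tau)}/\Theta(r_1).
\]
This tends to zero with $\tau$, proving Eq.~(\ref{wall1}).

We next verify condition (\ref{crit}) for fixed $S$ and $\mu\to0$, i.e.,
$R\to\infty$. From here on, unless stated otherwise, gradients and norms
refer to the scaled coordinates $s=\rho/R$, $\zeta=z/R$. With
$\mathcal V=2R^2V$, we have $2R^2h_m=-\nabla^2+m^2/s^2+\mathcal V$ and
$2R^2\mu=j^2$. For each $\varepsilon$ and large $R$,
\begin{equation}
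\mathcal V\ge\tfrac18\,9^{-S}R^4\min(s^2,s^{2S})\quad
\text{at }r/R\ge1+\varepsilon.  \label{cage}
\end{equation}
This follows from Eq.~(\ref{wall2}) at $s\ge2$, from Eq.~(\ref{wall1}) at
$s,|\zeta|\le2$, and from the monotonicity in $|z|$ elsewhere.

Consider normalized functions $\psi$ for which $2R^2(\psi,h_m\psi)$ stays
bounded as $R\to\infty$. By the H\"older and Sobolev inequalities in the
transverse planes, their weight in the tube $s<\delta$ is $O(\delta)$. By
Eq.~(\ref{cage}), their weight outside both this tube and the ball of radius
$1+\varepsilon$ tends to zero. Since $\delta$ and $\varepsilon$ are
arbitrary, a subsequence of $\psi e^{im\theta}$ converges, strongly in $L^2$
and weakly in $H^1$, to a normalized function vanishing outside the unit
ball. Therefore
\begin{equation}
\liminf_{R\to\infty}\,\inf\mathrm{spec}\,(2R^2h_m)\ge
e_m\equiv j_{|m|+1/2}^2.  \label{limit}
\end{equation}
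The Dirichlet level $e_S=j^2$ is simple in the sector $m=S$. This gives the
second line of Eq.~(\ref{crit}) for large $R$, since otherwise the limit
would produce two orthogonal ground states.

The function $j_\nu^2$ is convex at $\nu\ge0$ \cite{EL}. It is strictly
convex, being analytic and not linear, and it increases. So $e_m$ is strictly
convex on the integers. Choose $\omega$ with
$e_S-e_{S-1}<\omega<e_{S+1}-e_S$. Then $e_m>e_S+\omega(m-S)$ for all
$m\ne S$. With $\Omega=\omega/(2R^2)$, Eq.~(\ref{limit}) gives the first line
of Eq.~(\ref{crit}) for any finite set of $m=S+k$. For the remaining $m$,
Eq.~(\ref{cage}), used at $s\ge2$, yields
\[
m^2/s^2+\mathcal V\ge\min\bigl(m^2/4,\;3^{-S}R^2|m|/\sqrt2\bigr).
\]
This exceeds $e_S+\omega|m|+1$ once $|m|$ and $R$ exceed constants depending
only on $S$. Thus every family is minimal and stable on an interval
$0<\mu<\mu_S$.

Showing that this interval grows with $S$ requires finer estimates, as the
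second differences of $e_m$ are only a fraction $\sim S^{-2}$ of $e_S$. Let
$0<\mu\le\kappa S$, with $\kappa\le2/5$. Then $R^2\ge S/(2\kappa)$ and
$\tau\le S^{-1/3}$. For large $S$, Eq.~(\ref{wall2}) gives
\begin{equation}
\mathcal V\ge\Lambda S^2s^2\ \ \text{at }s\ge s_1,\qquad
\Lambda=\frac{1-2\varepsilon}{16\kappa^2}\ge\frac38.  \label{Lambda}
\end{equation}
We normalize $u$ to unity, leaving $\mathcal V$ unchanged, and write
$\langle\cdot\rangle$ for averages with the weight $u^2$. The letter $C$
denotes constants independent of $S$, $\mu$, and $\varepsilon$, while $S$ is
taken large depending on $\varepsilon$ and $\kappa$. With $\xi=s^{-2}-1$,
define
\[
K=2R^2(h_S-\mu)=-\nabla^2+U,
\]
where $U=S^2\xi+\mathcal V-(j^2-S^2)$ and $0<j^2-S^2\le CS^{4/3}$. The
argument has five steps.

(i) \textit{The torus is narrow in $s$.} At $s\le s_1$ we have
$\xi\ge-2\varepsilon S^{-2/3}$. At $s\ge s_1$ we have $0\le-\xi\le s^2/4$, so
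Eq.~(\ref{Lambda}) gives $S^2|\xi|\le2\mathcal V/3$ there. Consequently,
$U\ge S^2|\xi|/2-CS^{4/3}$ everywhere, and $U\ge0$ at $s\ge s_1$. It follows
that
\begin{equation}
S^2|\xi|\le2K+CS^{4/3},\qquad U\ge-CS^{4/3}/s^2,  \label{form}
\end{equation}
the first relation holding for quadratic forms. Apply it to $\xi u$, using
$(\xi u,K\xi u)=\langle|\nabla\xi|^2\rangle$, see Eq.~(\ref{gs}), and
$|\nabla\xi|^2=4(1+\xi)^3\le16(1+|\xi|^3)$. All the integrals converge for
$S\ge3$, and
\[
(S^2-32)\langle|\xi|^3\rangle\le32+CS^{4/3}\langle|\xi|^3\rangle^{2/3}.
\]
Hence $\langle|\xi|^3\rangle\le CS^{-2}$. With $a=\langle s^{-2}\rangle$,
this gives
\begin{equation}
\langle\xi^2\rangle\le CS^{-4/3},\qquad|a-1|\le CS^{-2/3}.  \label{narrow}
\end{equation}

(ii) \textit{The axial and interaction energies are small.} Let
$s_2=1+2\varepsilon S^{-2/3}$. Choose $\chi_{1,2}(s)$ with
$\chi_1^2+\chi_2^2=1$, $\chi_1=1$ at $s\le s_1$, $\chi_1=0$ at $s\ge s_2$,
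and $|\chi_i'|\le CS^{2/3}/\varepsilon$. The relation $(u,Ku)=0$ reads
\begin{align*}
0={}&\|\partial_\zeta u\|^2+\langle\mathcal V-\chi_1'^2-\chi_2'^2\rangle\\
&+\sum_{i=1,2}\int\bigl[(\partial_s(\chi_iu))^2
+(S^2/s^2-j^2)\chi_i^2u^2\bigr].
\end{align*}
The lowest charge-$S$ Dirichlet level of a disc of radius $s_2$ is
$j_S^2/s_2^2$, and $j^2-j_S^2=O(S)$. So the term with $i=1$ is at least
$-C\varepsilon S^{4/3}$. At $s\ge s_1$, each of $j^2-S^2$ and
$\chi_1'^2+\chi_2'^2$ is below $\mathcal V/9$ for large $S$, while
$S^2\xi\ge-2\mathcal V/3$. Therefore
\begin{equation}
\|\partial_\zeta u\|^2+\tfrac19\langle\mathcal V\rangle\le
C\varepsilon S^{4/3}.  \label{excess}
\end{equation}

(iii) \textit{The torus is narrow in $\zeta$.} Write Eq.~(\ref{stat}) in
terms of $r$ and $\lambda=z/r$, multiply it by
$u+2\lambda\partial_\lambda u$, and integrate. The radial kinetic term and
the term with $\mu$ reduce to total derivatives in $\lambda$, and the
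boundary terms at $\lambda=\pm1$ vanish. As $\sigma$ does not depend on
$\lambda$, the other terms give the virial identity
\begin{equation}
S^2Z=\|\partial_\zeta u-(\zeta/s)\partial_su\|^2
+\tfrac14\langle\mathcal V\rangle,  \label{virial}
\end{equation}
where $Z=\langle\zeta^2/s^4\rangle$. Next, multiplying $Ku=0$ by
$\zeta^2u/s^2$ and using Eq.~(\ref{form}), we obtain
\[
\|(\zeta/s)\nabla u\|^2=a+2Z-\langle U\zeta^2/s^2\rangle\le a+CS^{4/3}Z.
\]
Inserting this and Eq.~(\ref{excess}) into Eq.~(\ref{virial}) gives
$(S^2-CS^{4/3})Z\le C\varepsilon S^{4/3}+2a$. Thus
$Z\le C\varepsilon S^{-2/3}$.

(iv) \textit{The operator $K$ has a large gap.} The averages
$\langle\cdot\rangle$ are taken with a planar probability density
proportional to $su^2$, which is log-concave. By steps (i) and (iii) and
Chebyshev's inequality, a disc of radius $\ell=C\sqrt\varepsilon\,S^{-1/3}$
about $(s,\zeta)=(1,0)$ has probability at least $3/4$. We use two facts
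about log-concave probability measures, both with universal constants. First,
if a disc of radius $\ell$ has probability at least $3/4$, the mean squared
distance from its center is at most $C\ell^2$ (Borell's lemma
\cite{Borell}). Second, the variance of any function $f$ is at most $C$ times
this mean squared distance times $\langle|\nabla f|^2\rangle$ \cite{KLS}.
Since $(fu,Kfu)=\langle|\nabla f|^2\rangle$, we conclude that
\begin{equation}
K\ge\Gamma\equiv S^{2/3}/(C\varepsilon)\quad\text{orthogonally to }u.
\label{gap}
\end{equation}
This is the second line of Eq.~(\ref{crit}).

(v) \textit{All other harmonics have positive energy.} Now let $\kappa<1/4$,
and take $\varepsilon$ so small that $\Lambda>1$. Choose $\Omega=Sa/R^2$ and
put $A_k=2R^2(h_{S+k}-\mu-\Omega k)$. Then
\[
A_k=K+ak^2+(k^2+2kS)\tilde\xi,\qquad\tilde\xi=\xi-\langle\xi\rangle.
\]
Let $\psi$ be normalized, and let $\psi_\perp$ be its part orthogonal to $u$.
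Because $\langle\tilde\xi\rangle=0$, Eqs.~(\ref{form}) and (\ref{narrow})
imply
\[
|(\psi,\tilde\xi\psi)|\le CS^{-2/3}\|\psi_\perp\|
+2S^{-2}(\psi_\perp,K\psi_\perp).
\]
For $1\le|k|\le S/12$ we have $|k^2+2kS|\le3|k|S\le S^2/4$. Using
Eq.~(\ref{gap}) and minimizing over $\|\psi_\perp\|$, we find
\begin{align*}
(\psi,A_k\psi)&\ge ak^2+\tfrac12\Gamma\|\psi_\perp\|^2
-C|k|S^{1/3}\|\psi_\perp\|\\
&\ge(a-C\varepsilon)k^2\ge k^2/2,
\end{align*}
once $\varepsilon$ is fixed small enough. For $|k|>S/12$, put $m=S+k$ and
drop the gradient term:
\[
A_k\ge\bigl[m^2/s^2+\mathcal V-S^2-2kS\bigr]-C|k|S^{1/3}.
\]
At $s\le s_1$ the bracket is at least $k^2+m^2\xi\ge k^2/2$, as
$|m|\le13|k|$. At $s\ge s_1$, Eq.~(\ref{Lambda}) gives
$m^2/s^2+\mathcal V\ge2\sqrt\Lambda\,|m|S$, so the bracket is at least
$2(\sqrt\Lambda-1)|m|S+S^2$. Both bounds exceed a fixed positive multiple of
$|k|S$, and hence $A_k\ge1$ for large $S$.

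Condition (\ref{crit}) therefore holds for all $0<\mu\le\kappa S$ when
$S\ge S_0(\kappa)$, which is the second assertion of (A). The first follows
by taking $\kappa=1/5$ and using the intervals $0<\mu<\mu_S$ for the finitely
many $S<S_0$.

To prove (B), let $\mu=\kappa S$ and return to the original units. Steps (i)
and (ii) still apply, since they require only $\kappa\le2/5$. We transfer
angular momentum from the torus to its far tail by means of the perturbation
\[
\eta=N^{-1/2}u\,e^{i(S-k)\theta}+\sqrt{k/k'}\,\chi\,e^{i(S+k')\theta}.
\]
Here $k=\lfloor S^{2/3}\rfloor$, $k'>k$ is an integer, and $\chi(\rho,z)$ is
a real normalized bump of unit width, even in $z$ and centered at
$\rho^2=\sqrt2\,k'$. The field $q$ proportional to $Q+\delta\eta$ and
normalized to $N$ has exactly the same $\mathbf M$ as $Q$. Indeed, the two
contributions to $M_z-SN$ cancel, and $M_{x,y}=0$ by parity. Equation
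(\ref{split}) with $\Omega=0$ gives
\[
H[q]-H[Q]=\delta^2\bigl(\eta,(-\tfrac12\nabla^2+2V-\mu)\eta\bigr)
+O(\delta^3).
\]
By Eqs.~(\ref{narrow}) and (\ref{excess}), the first part of $\eta$
contributes
\[
\frac{(k^2-2kS)a+\langle\mathcal V\rangle}{2R^2}=-[2\kappa+o(1)]k,
\qquad S\to\infty,
\]
to the coefficient of $\delta^2$. By Eq.~(\ref{upper}), the second part
contributes at most $[1/\sqrt2+o(1)]k$ as $k'\to\infty$ at fixed $S$. The sum
is negative if $\kappa>1/\sqrt8$, which proves (B). Thus the interval of
minimal tori adjacent to $\mu=0$ has a length of order $S$, and (A) gives its
asymptotic slope to within a factor of $\sqrt2$.

The tori covered by (A) have small norms when $S$ is large or $\mu$ is small:
the Thomas-Fermi estimate of Ref.~\cite{Driben} contains the factor
$\exp[-S^2/(4\mu)]$. By a rescaling of $q$, they are equivalent to tori of
unit norm in a medium with a small value of $\sigma(0)$. The hollow profile
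$\tilde\sigma$ of (C) removes the restriction on the norm altogether.

To prove (C), fix any $N>0$ and minimize the corresponding $H$ over
charge-$S$ fields of norm $N$. The weak continuity of $N$ provides a
minimizer. Its profile $\tilde u$ may be taken nonnegative, and is then
positive off the axis by the maximum principle. It solves Eq.~(\ref{stat})
with $V=\tilde\sigma\tilde u^2$ and some $\mu>0$. Testing $h_S\ge\mu$ with
the Dirichlet mode of the ball $r<R_0$ gives $\mu\le j^2/(2R_0^2)$. Thus
$R\ge R_0$, \textit{whatever the norm}. Since $\tilde\sigma\le e^{r^2/2}$,
$\tilde u$ is a supersolution for the original medium at the same $\mu$, so
$\tilde u\ge u$. Outside the ball the two media coincide, and the new
potential therefore also obeys Eq.~(\ref{cage}). That bound, with
$\mathcal V\ge0$, was all that the fixed-$S$ argument required of the
potential. Hence condition (\ref{crit}) holds for all $N$ and all
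$S\le S_{\max}$ when $R_0$ is large enough.

Condition (\ref{crit}) also controls the gyroscopic response of the tori in
(A) and (C). Following Ref.~\cite{Driben}, apply a torque by multiplying $Q$
by $e^{i\Phi}$, with $\Phi=\alpha z\tanh(x/x_0)$. The norm is unchanged, the
energy increases by $\frac12\int u^2|\nabla\Phi|^2$, and the momentum becomes
$\mathbf M=(0,M_y,SN)$, where
$M_y=\int u^2(z\partial_x\Phi-x\partial_z\Phi)$. Let $Q_{\mathbf M}$ be the
torus rotated so that its axle points along $\mathbf M$, and let $q_\perp$ be
the part of $q$ orthogonal to it. Equation (\ref{split}), written about the
new axis, gives $g\|q_\perp(t)\|^2\le\Delta$, where
\[
\Delta=\tfrac12\int u^2|\nabla\Phi|^2
-\Omega\Bigl(\sqrt{S^2N^2+M_y^2}-SN\Bigr).
\]
As $q$ and $Q_{\mathbf M}$ have equal norms, it follows that
\begin{equation}
\min_\varphi\|q(t)-e^{i\varphi}Q_{\mathbf M}\|^2\le2\Delta/g
\quad\text{for all }t.
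\end{equation}
This holds for a torque of any strength, and $\Delta=O(\alpha^2)$ for a weak
one. It bounds both the deformation of the torus and the excursion of its
axle from the direction of the total angular momentum.

In conclusion, anti-Gaussian repulsion alone supports nonlinearly stable 3D
vortex tori with all topological charges, on intervals of $\mu$ that grow in
proportion to $S$. In particular, at any fixed $\mu$ all sufficiently high
charges are stable. With a linear core, stability at all norms, previously
observed in this setting only for $S=1$, extends to any prescribed charge.
The proofs do not provide numerical values of $c_0$, $S_0$, or $R_0$. They
also leave open the dynamics at larger $\mu$ in the original medium, including
the windows found in Ref.~\cite{Driben}, since the loss of minimality in (B)
need not imply instability.

\end{document}
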